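\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{defn}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\Tu}{\mathcal T}
\newcommand{\A}{\mathcal A}

\begin{document}

\title{Frictionless motion on manifolds:\\ a counterexample to the Furi--Pera conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study a point which moves without friction on a compact manifold under a time-periodic force. Furi and Pera conjectured that a solution with the period of the force exists whenever the Euler characteristic is not zero, and they proved this for round spheres of even dimension. We show that the conjecture is false. Every sphere of even dimension at least six carries a smooth metric and a smooth periodic force, independent of the velocity, for which there is no such solution. We also prove that the conjecture holds when all geodesics are closed. Both results rely on bounding (Lyapunov-like) functions. In the counterexample such a function confines the periodic solutions near a family which escapes to infinity, through a resonance on a Heisenberg manifold. The topological obstruction is then removed along this family.

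\vspace{0.5cm}
\noindent\textbf{AMS Subject Classification:} Primary 34C25. Secondary 34C40, 47H11, 70K40.

\smallskip
\noindent\textbf{Keywords:} Forced oscillations; motion equations on manifolds; bounding functions; degree theory.
\end{abstract}

\section{Introduction}

We consider the motion equation
\begin{equation}\label{e:main}
\nabla_t x'(t)=f(t,x(t),x'(t)),\qquad t\in\R,
\end{equation}
on a smooth, compact, connected Riemannian manifold $M$ without boundary. Here $\nabla_t$ is the covariant derivative along $x$, and $f(t,x,v)\in T_xM$ for $t\in\R$ and $v\in T_xM$. Our standing assumption is that
\begin{equation}\label{e:f}
f \text{ is continuous, bounded and } T\text{-periodic in } t.
\end{equation}
When $M$ lies in a Euclidean space, $\nabla_tx'$ is the tangential part of $x''$, so \eqref{e:main} governs a unit mass constrained to $M$ without friction. By the Nash embedding theorem, every $M$ arises in this way. The round sphere $S^2$ gives the forced spherical pendulum. A $T$-periodic solution of \eqref{e:main} is called a \emph{forced oscillation}.

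A constant tangential force on a circle produces no forced oscillation, so some topological assumption is needed. If a friction term $-\varepsilon x'$ with $\varepsilon>0$ is added, it is enough that the Euler characteristic $\chi(M)$ be different from zero; see Benci--Degiovanni \cite{BD} and Furi--Pera \cite{FP1}. Without friction the speed has no evident a priori bound. Furi--Pera \cite{FP2} overcame this difficulty on the round $S^2$ by means of a winding number, and in \cite{FP3} they treated all round spheres of even dimension. In \cite{FP4} they gave a continuation principle on general manifolds. Benevieri--Calamai--Furi--Pera \cite{BCFP} extended the result on $S^2$ to retarded forces. This line of research, surveyed in \cite{F}, is motivated by the following conjecture of Furi and Pera, which as far as we know has remained open.

\medskip
\noindent\textbf{Conjecture.} \emph{If $\chi(M)\ne0$ and \eqref{e:f} holds, then \eqref{e:main} has a forced oscillation.}
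\medskip

Our main result disproves it, even for smooth forces which depend only on time and position. Recall that $\chi(S^n)=2$ for $n$ even.

\begin{theorem}\label{t:main}
Let $n\ge6$ be even and $T>0$. There exist a $C^\infty$ Riemannian metric on $S^n$ and a $C^\infty$ force $f(t,x)$, $T$-periodic in $t$, such that the equation $\nabla_tx'=f(t,x)$ has no $T$-periodic solution.
\end{theorem}

This is a special case of Theorem \ref{t:gen}, which also covers the complex projective spaces $\C P^m$ with $m\ge3$. Our construction does not reach dimensions two and four, and we make no general claim about them. In the opposite direction, we extend the theorem of \cite{FP3} from round spheres to projective spaces with their standard metrics and to Zoll metrics.

\begin{theorem}\label{t:pos}
Assume \eqref{e:f}. If $\chi(M)\neq0$ and all the geodesics of $M$ are closed, then \eqref{e:main} has a forced oscillation.
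\end{theorem}

Thus, on one and the same manifold, the answer depends on the metric.

\smallskip
The proofs use bounding functions, a tool which goes back to Gaines--Mawhin \cite{GM} and is related to the guiding functions of \cite{KZ}. Benedetti--Malaguti--Taddei \cite{BMT} adapted it to evolution equations. There the unbounded part of the equation only has to preserve a sublevel set, and a strict sign condition is imposed on the remaining term alone. This localizes the solutions and reduces their existence to a degree computation. We too combine a bounding function with a degree argument for Theorem \ref{t:pos}. Our counterexample has a splitting similar to theirs: the unbounded part is the geodesic flow, and the function is
\begin{equation}\label{e:V}
V(x,v)=\langle K(x),v\rangle,
\end{equation}
with $K$ a Killing field. We write the force as $f_0+h$. The term $f_0$ preserves $V$, while $h$ makes $V$ strictly increasing outside a thin tube. This confines the forced oscillations near a known family of solutions, where they correspond to zeros of a section of a vector bundle. A resonance makes the tube noncompact, and the zeros can be pushed out through its open end.

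Some ingredients have a history of their own. The reduction near a nondegenerate manifold of periodic solutions is of Lyapunov--Schmidt type (see e.g. \cite{We}). Closed curves of unbounded length over a Heisenberg manifold appear in Thurston's example in \cite{Su}. The vanishing of a mean velocity at a zero of the Bessel function $J_0$ is known in physics as dynamic localization \cite{DK}.

Section \ref{s:prel} collects known facts. Section \ref{s:abs} gives an abstract criterion for the absence of forced oscillations, and Section \ref{s:app} applies it to prove Theorem \ref{t:main}. Section \ref{s:bf} contains the localization result needed in Section \ref{s:abs} and the proof of Theorem \ref{t:pos}. Except in Theorems \ref{t:pos} and \ref{t:FP}, \emph{periodic} means $2\pi$-periodic. \emph{Smooth} always means $C^\infty$.

\section{Notation and preliminary results}\label{s:prel}

A Killing field $K$ satisfies $\langle\nabla_vK,v\rangle=0$ for all $v$. Hence the function \eqref{e:V} has derivative $\langle K(x),\nabla_tx'\rangle$ along any curve, and
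\begin{equation}\label{e:kill}
\int_0^{2\pi}\langle K(x),\nabla_tx'\rangle\,dt=0\qquad\text{for every periodic $C^2$ curve }x.
\end{equation}

The Bessel functions $J_k$ are real on $\R$ and satisfy $e^{ia\sin t}=\sum_{k\in\Z}J_k(a)e^{ikt}$. Let $a_*$ be the first positive zero of $J_0$. Since $J_{-k}=(-1)^kJ_k$ and the first positive zero of $J_k$ increases with $k\geq0$ (see \cite[\S15.22]{Wa}), we have
\begin{equation}\label{e:bessel}
0<J_0(a)<1\quad\text{for }0<a<a_*,\qquad J_k(a_*)\ne0\quad\text{for }k\ne0.
\end{equation}

The Heisenberg group is $H=\C\times\R$ with the product
\[
(\zeta_1,z_1)(\zeta_2,z_2)=\bigl(\zeta_1+\zeta_2,\ z_1+z_2+\tfrac12\operatorname{Im}(\bar\zeta_1\zeta_2)\bigr)
\]
and the left-invariant metric $|d\zeta|^2+\bigl(dz-\frac12\operatorname{Im}(\bar\zeta\,d\zeta)\bigr)^2$. In the corresponding left-invariant orthonormal frame, the velocity of a curve has components
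\begin{equation}\label{e:vp}
v=\zeta'\in\C,\qquad p=z'-\tfrac12\operatorname{Im}(\bar\zeta\zeta')\in\R.
\end{equation}
The Euler--Lagrange equations of $\frac12(|v|^2+p^2)$ show that its covariant acceleration has components $(v'-ipv,\ p')$. For $\kappa>0$ consider the cocompact discrete subgroup
\[
\Gamma=\bigl\{(\zeta,z):\ \zeta\in\kappa e^{i\pi/3}\Z[i],\ z\in\tfrac12\kappa^2\Z\bigr\}.
\]
The metric, the frame and the right multiplications descend to the compact orientable three-manifold $N=\Gamma\backslash H$. Since $\tan(\pi/3)$ is irrational,
\begin{equation}\label{e:irr}
\kappa e^{i\pi/3}\Z[i]\cap\R=\{0\}.
\end{equation}

\begin{proposition}\label{p:emb}
For $n\ge6$, the manifold $N\times\R^{n-4}$ is diffeomorphic to an open subset of $\R^{n-1}$.
\end{proposition}
\begin{proof}
Every compact orientable three-manifold without boundary embeds in $\R^5$ \cite{Hi}. The normal bundle is an oriented plane bundle with zero Euler class \cite[Corollary 11.4]{MS}, so it is trivial. Take a tubular neighbourhood and multiply it by $\R^{n-6}$.
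\end{proof}

The next result is proved by a degree argument. It is only needed for Theorem \ref{t:pos}.

\begin{theorem}[\cite{FP4}]\label{t:FP}
Assume \eqref{e:f} and $\chi(M)\ne0$. Consider the pairs $(\lambda,x)$, where $\lambda\ge0$ and $x$ is a $T$-periodic solution of $\nabla_tx'=\lambda f(t,x,x')$. They contain a subset which is connected and unbounded in $[0,\infty)\times C^1$ and includes a pair $(0,x_0)$ with $x_0$ constant.
\end{theorem}

\section{Removing forced oscillations in an abstract setting}\label{s:abs}

Let $n=\dim M$ and let $f_0(t,x)$ be a smooth periodic force. We start from the equation
\begin{equation}\label{e:zero}
\nabla_tx'=f_0(t,x)
\end{equation}
and assume the following conditions.
\begin{itemize}
\item[$(K)$] There is a Killing field $K$, with finitely many zeros, such that $\langle K,f_0\rangle\equiv0$.
\item[$(\Lambda)$] There is a nonempty compact submanifold $\Lambda\subset M$, without boundary and of codimension at least two, which contains no zero of $K$ and no periodic solution of \eqref{e:zero}.
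\item[$(\Phi_1)$] There is a smooth periodic family of diffeomorphisms $\Phi_t$ of $X:=M\setminus\Lambda$, with $\Phi_0=\mathrm{id}$, which fix the zeros of $K$. For every $q\in X$ the curve $t\mapsto\Phi_t(q)$ solves \eqref{e:zero}.
\item[$(\Phi_2)$] The variational equation of \eqref{e:zero} along each of these curves has no nonzero periodic solution which vanishes at $t=0$.
\end{itemize}
Given a curve $x$, we always write $q(t)=\Phi_t^{-1}(x(t))$ for the times when $x(t)\in X$.

\begin{defn}\label{d:slow}
Let $\A$ be the set of periodic $C^1$ curves in $M$ with Lipschitz velocity and $|\nabla_tx'|\le1+\max|f_0|$ almost everywhere. Given a continuous function $\omega\colon X\to(0,\infty)$, we call $x\in\A$ \emph{slow} if, for some $t_0$, we have $x(t_0)\in X$ and $|q'(t_0)|<\omega(q(t_0))$.
\end{defn}

\begin{theorem}\label{t:abs}
Assume $(K)$, $(\Lambda)$, $(\Phi_1)$ and $(\Phi_2)$. Then there is a smooth periodic force $h(t,x)$ on $M$ such that
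\begin{equation}\label{e:pert}
\nabla_tx'=f_0(t,x)+h(t,x)
\end{equation}
has no periodic solution.
\end{theorem}

\begin{proof}
In the first step we associate forces to the sections of a vector bundle over $X$, and we show that a slow solution produces a zero of the section. In the second step we choose a section without zeros, in such a way that the function $V$ in \eqref{e:V} excludes the other solutions.

\smallskip
\noindent STEP 1. \emph{(1a)} Differentiating $x(t)=\Phi_t(q(t))$ twice, we get, in any chart for $q$,
\begin{equation}\label{e:frame}
\nabla_tx'-f_0(t,x)=d\Phi_t(q)\bigl(q''+B(t,q)q'+Q(t,q)[q',q']\bigr).
\end{equation}
Here $B(t,q)=2\,d\Phi_t(q)^{-1}\nabla_t\bigl(d\Phi_t(q)\bigr)$ is an endomorphism of $T_qM$, and $Q(t,\cdot)$ is given by the Christoffel symbols of the metric pulled back by $\Phi_t$. The terms containing no derivative of $q$ cancel because of $(\Phi_1)$. For fixed $q\in X$, the variational equation therefore becomes $L_q\xi=0$, where
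\[
L_q\xi:=\xi''+B(t,q)\xi',\qquad \xi\colon\R\to T_qM\text{ periodic}.
\]
The kernel of $L_q$ contains the constants and, by $(\Phi_2)$, nothing else.

\smallskip
\emph{(1b)} Let $E_q$ be the orthogonal complement of the range of $L_q$ with respect to the scalar product
\[
(\xi,\eta)_q=\int_0^{2\pi}\langle d\Phi_t(q)\xi(t),d\Phi_t(q)\eta(t)\rangle\,dt .
\]
By the Fredholm alternative, $E_q$ is the space of periodic solutions of the adjoint equation, and $\dim E_q=n$. The coefficients of this equation are smooth in $(t,q)$ and the dimension is constant, so the spaces $E_q$ form a smooth vector bundle $E$ over $X$.

The map $(\xi,e)\mapsto L_q\xi-e$, with $\xi$ of class $C^2$ taken modulo constants and $e\in E_q$, is an isomorphism onto the space of continuous periodic functions. It depends continuously on $q$. Hence
\begin{equation}\label{e:est}
\|\xi'\|_\infty+\|e\|_\infty\le C\|L_q\xi-e\|_\infty ,
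\end{equation}
with $C$ locally bounded in $q$.

\smallskip
\emph{(1c)} A smooth section $R$ of $E$ defines a smooth periodic force $h_R$ on $X$ by
\[
h_R(t,\Phi_t(q))=d\Phi_t(q)\,R(q)(t).
\]
By \eqref{e:frame}, equation \eqref{e:pert} with $h=h_R$ reads
\begin{equation}\label{e:q}
q''+B(t,q)q'+Q(t,q)[q',q']=R(q)(t).
\end{equation}
Put $\widehat K(q)(t)=d\Phi_t(q)^{-1}K(\Phi_t(q))$. By \eqref{e:kill} and $(K)$, every periodic $C^2$ curve satisfies
\[
\int_0^{2\pi}\langle K(x),\nabla_tx'-f_0(t,x)\rangle\,dt=0 .
\]
Apply this to $x(t)=\Phi_t(q+\varepsilon\xi(t))$ and differentiate at $\varepsilon=0$. We obtain $(\widehat K(q),L_q\xi)_q=0$. So $\widehat K$ is a section of $E$. It vanishes only at the zeros of $K$, and $h_{\widehat K}=K$.

\smallskip
\emph{(1d)} Let $U'\Subset U\Subset X$ be concentric balls of a chart. The $C^1$ norm of $R$ on $\overline U$ will mean that of $(t,q)\mapsto R(q)(t)$ in this chart. We claim that there is $\varepsilon>0$ with the following property. If $\|R\|_{C^1(\overline U)}\le\varepsilon$ and a periodic solution of \eqref{e:pert}, with $h=h_R$ on $X$, satisfies
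\[
q_0:=q(t_0)\in U',\qquad |q'(t_0)|\le\varepsilon
\]
for some $t_0$, then $R(q_0)=0$.

Indeed, as long as $q\in U$ and $|q'|\le1$, equation \eqref{e:q} gives $|q''|\le C(|q'|+\varepsilon)$. By Gronwall's lemma, for small $\varepsilon$ the curve $q$ stays in $U$ for a whole period, with $|q'|\le C\varepsilon$. The function $\xi=q-q_0$ is then periodic and $\|\xi\|_\infty\le2\pi\|\xi'\|_\infty$. By \eqref{e:q},
\[
L_{q_0}\xi-R(q_0)=\bigl(B(t,q_0)-B(t,q)\bigr)\xi'-Q(t,q)[\xi',\xi']+R(q)(t)-R(q_0)(t).
\]
The right-hand side is bounded by $C\varepsilon\|\xi'\|_\infty$. For small $\varepsilon$, estimate \eqref{e:est} gives $\xi'=0$ and $R(q_0)=0$, as claimed.

\smallskip
\emph{(1e)} Choose pairs $U_i'\Subset U_i$ such that the $U_i'$ cover $X$ and the $\overline U_i$ form a locally finite family. Let $\varepsilon_i$ be given by \emph{(1d)}. Fix a continuous function $\omega>0$ on $X$ with $\omega\le\varepsilon_i$ on $U'_i$ for all $i$. From now on, \emph{slow} refers to this $\omega$. We have shown that, if
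\begin{equation}\label{e:small}
\|R\|_{C^1(\overline U_i)}\le\varepsilon_i\qquad\text{for all }i
\end{equation}
and $R$ has no zeros, then \eqref{e:pert} has no slow solution.

\smallskip
\noindent STEP 2. \emph{(2a)} Let $\Tu\subset X$ be the closed set associated with $\omega$ by Theorem \ref{t:bf}. It is homeomorphic to a closed half-space of $\R^n$ and contains the zeros of $K$ in its interior. In particular, $E$ is trivial over $\Tu$, the set $\Tu$ retracts onto $\partial\Tu$, and $\widehat K\neq0$ on $\partial\Tu$. By composing with the retraction in a trivialization, we extend $\widehat K|_{\partial\Tu}$ to a continuous section without zeros over $\Tu$. By Whitney approximation relative to the closed set $X\setminus\operatorname{int}\Tu$, we get a smooth section $S$ of $E$ such that
\[
S\ne0\ \text{ on }X,\qquad S=\widehat K\ \text{ on }X\setminus\Tu .
\]

\smallskip
\emph{(2b)} Take a smooth function $\varrho_0\ge0$ on $X$ whose zero set is $\Tu$. Take also a locally finite smooth partition of unity $\{\chi_j\}_{j\ge1}$ on $X$, with compact supports $Y_j$. For positive numbers $\alpha_j,\beta_j$ put
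\[
\varrho=\varrho_0\sum_j\alpha_j\chi_j,\qquad \delta=\sum_j\beta_j\chi_j,\qquad R=\varrho\widehat K+\delta S .
\]
The section $R$ has no zeros, because it equals $\delta S$ on $\Tu$ and $(\varrho+\delta)\widehat K$ elsewhere.

The forces $h_{\varrho_0\chi_j\widehat K}$ and $h_{\chi_jS}$ vanish near $\R\times\Lambda$, so they extend by zero to smooth forces on $M$. We require that
\[
\alpha_j\|h_{\varrho_0\chi_j\widehat K}\|_{C^j(\R\times M)}\le2^{-j-1},\qquad
\alpha_j\|\varrho_0\chi_j\widehat K\|_{C^1(\overline U_i)}\le2^{-j-1}\varepsilon_i\quad\text{for all }i,
\]
and that the same inequalities hold with $\beta_j$ and $\chi_jS$ in place of $\alpha_j$ and $\varrho_0\chi_j\widehat K$. This is possible because each $Y_j$ meets finitely many $\overline U_i$. Then \eqref{e:small} holds, and $h:=h_R$ extends to a smooth periodic force on $M$ with $|h|\le1$ and $h=0$ on $\R\times\Lambda$.

\smallskip
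\emph{(2c)} Fix the numbers $\alpha_j$. The function
\[
\varphi(t,x):=\varrho(\Phi_t^{-1}(x))\,|K(x)|^2=\langle K,h_{\varrho\widehat K}\rangle(t,x),
\]
extended by zero on $\R\times\Lambda$, is continuous, periodic and nonnegative. The zero set of $\varphi(t,\cdot)$ is $\Lambda\cup\Phi_t(\Tu)$. Let $C_j$ be the constant given by Theorem \ref{t:bf}(ii) for $\varphi$ and $Y_j$, and let $m_j=\max|\langle K,h_{\chi_jS}\rangle|$. These numbers do not depend on the $\beta_j$. We can therefore decrease the $\beta_j$ so that
\begin{equation}\label{e:beta}
\sum_j\beta_jm_jC_j\le\tfrac12 .
\end{equation}

\smallskip
\emph{(2d)} Suppose that $x$ is a periodic solution of \eqref{e:pert}. Then $x\in\A$. It is not contained in $\Lambda$, by $(\Lambda)$ and because $h$ vanishes there. It is not slow, by \emph{(1e)}. Theorem \ref{t:bf}(i) then gives
\[
I:=\int_0^{2\pi}\varphi(t,x(t))\,dt>0.
\]
We compute the increment of $V(x,x')$ over a period. By \eqref{e:kill}, $(K)$, Theorem \ref{t:bf}(ii) and \eqref{e:beta},
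\[
0=I+\sum_j\beta_j\int_0^{2\pi}\langle K,h_{\chi_jS}\rangle(t,x(t))\,dt\ \ge\ I-\sum_j\beta_jm_jC_j\,I\ \ge\ \frac I2 .
\]
This is a contradiction.
\end{proof}

\section{A motion equation without forced oscillations}\label{s:app}

We now build the objects required by Theorem \ref{t:abs}. Given $\mu>0$, let $F(t)$ be the vector field on $N$ with components $(i\mu\cos t,\,-\sin t)$ in the invariant frame. For $a\geq0$, the motion equation on $N$ with force $aF(t)$ is, in the notation \eqref{e:vp},
\begin{equation}\label{e:N}
v'=ipv+i\mu a\cos t,\qquad p'=-a\sin t .
\end{equation}
The next lemma describes a family of periodic solutions whose speed blows up as $a\to a_*$.

\begin{lemma}\label{l:res}
The numbers $\mu,\kappa>0$ can be chosen so that the following hold.
\begin{itemize}
\item[(i)] For $0\le a<a_*$ there is a periodic curve $\gamma_a$ in $H$, smooth in $(a,t)$, such that $t\mapsto\sigma\gamma_a(t)$ solves \eqref{e:N} for every $\sigma\in N$. Moreover $\gamma_a(0)$ and $\gamma_0(t)$ are the identity of $H$.
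\item[(ii)] For $0<a<a_*$, the variational equation of \eqref{e:N} along these solutions has no nonzero periodic solution which vanishes at $t=0$.
\item[(iii)] For $a=a_*$, equation \eqref{e:N} has no periodic solution on $N$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) The functions
\begin{equation}\label{e:sol}
p(t)=a\cos t,\qquad v(t)=\mu\Bigl(\frac{e^{ia\sin t}}{J_0(a)}-1\Bigr)
\end{equation}
solve \eqref{e:N}, have zero mean, and vanish for $a=0$. Let $\gamma_a=(\zeta,z)$ be the curve with this velocity which starts at the identity. Then $\zeta$ is periodic. The function $\operatorname{Re}v$ is $\pi$-periodic with zero mean, so $\operatorname{Re}\zeta$ is $\pi$-periodic. On the other hand, $\operatorname{Im}v$ changes sign under $t\mapsto t+\pi$. Hence
\[
z(2\pi)-z(0)=\int_0^{2\pi}p\,dt+\int_0^{2\pi}\operatorname{Re}\zeta\ \operatorname{Im}v\,dt=0,
\]
and $\gamma_a$ is periodic. Left translations do not change $v$ and $p$, which proves (i).

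\smallskip
(ii) A periodic solution of the variational equation lifts to a periodic field along a closed curve in $H$. So the variations $\tilde\zeta,\tilde v,\tilde p$ of $\zeta,v,p$ are periodic, and $\tilde v=\tilde\zeta'$ has zero mean. By \eqref{e:N}, $\tilde p$ is constant and $\tilde v'=ip\tilde v+i\tilde pv$. With \eqref{e:sol} this becomes
\[
\bigl(e^{-ia\sin t}\tilde v\bigr)'=i\mu\tilde p\Bigl(\frac1{J_0(a)}-e^{-ia\sin t}\Bigr).
\]
Taking the mean we get $\tilde p\,\bigl(J_0(a)^{-1}-J_0(a)\bigr)=0$, so $\tilde p=0$ by \eqref{e:bessel}. Then $\tilde v=\tilde v(0)e^{ia\sin t}$ has mean $\tilde v(0)J_0(a)$, and therefore $\tilde v=0$. If the variation of the position also vanishes at $t=0$, all the initial data are zero and the solution is trivial.

\smallskip
(iii) Write $J_k=J_k(a_*)$. Suppose that there is a periodic solution on $N$, and let $(\zeta,z)$ be a lift of it to $H$. Then $v$ and $p$ are periodic and $\zeta(2\pi)-\zeta(0)\in\kappa e^{i\pi/3}\Z[i]$. We have $p=p_0+a_*\cos t$ for some $p_0\in\R$. The function $w=e^{-ia_*\sin t}(v+\mu)$ satisfies
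\[
w'=ip_0w-i\mu p_0\,e^{-ia_*\sin t}.
\]
Writing $w=\sum_kw_ke^{-ikt}$, we obtain
\begin{equation}\label{e:four}
(p_0+k)\,w_k=\mu p_0J_k\quad(k\in\Z),\qquad
\frac{\zeta(2\pi)-\zeta(0)}{2\pi}=\sum_kJ_kw_k-\mu .
\end{equation}
By \eqref{e:bessel}, $p_0$ cannot be a nonzero integer. If $p_0=0$, then $w_k=0$ for $k\ne0$. Since $J_0=0$, this gives $\zeta(2\pi)-\zeta(0)=-2\pi\mu$, which contradicts \eqref{e:irr}.

Thus $p_0\notin\Z$. Now \eqref{e:four} determines $v$, in the form $v=\mu v_{p_0}$ with $v_{p_0}$ independent of $\mu$ and $\kappa$. It also gives
\[
\zeta(2\pi)-\zeta(0)=2\pi\mu\,m(p_0),\qquad m(p_0):=\sum_k\frac{p_0J_k^2}{p_0+k}-1\in\R .
\]
By \eqref{e:irr}, $m(p_0)=0$. The function $m$ is meromorphic and has a pole at $-1$. Hence the set $\mathcal P$ of its real non-integer zeros is at most countable.

For $p_0\in\mathcal P$, let $b(p_0)$ be the signed area of a closed plane curve with velocity $v_{p_0}$. As $\zeta$ is closed, periodicity on $N$ requires
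\begin{equation}\label{e:z}
z(2\pi)-z(0)=2\pi p_0+\mu^2b(p_0)\in\tfrac12\kappa^2\Z .
\end{equation}
Neither $\mathcal P$ nor $b$ depends on $\mu$ or $\kappa$, and $0\notin\mathcal P$. We first choose $\mu>0$ so that $2\pi p_0+\mu^2b(p_0)\ne0$ for all $p_0\in\mathcal P$. We then choose $\kappa>0$ so that none of these numbers belongs to $\frac12\kappa^2\Z$. Each choice only has to avoid countably many values, and afterwards \eqref{e:z} is impossible.
\end{proof}

\begin{theorem}\label{t:gen}
Let $M$ be a compact connected manifold without boundary, of dimension $n\ge6$, with a smooth effective circle action which has finitely many fixed points. Then there are a smooth invariant metric on $M$ and a smooth periodic force $f(t,x)$ such that $\nabla_tx'=f(t,x)$ has no periodic solution.
\end{theorem}

\begin{proof}
Fix $\mu$ and $\kappa$ as in Lemma \ref{l:res}. An effective circle action on a connected manifold has a free orbit. By the slice theorem, this orbit has an invariant neighbourhood $S^1\times\R^{n-1}$ on which the circle acts by rotating the first factor. By Proposition \ref{p:emb}, $M$ then contains an invariant open set $S^1\times N\times\R^{n-4}$, whose points we write as $(\theta,\sigma,y)$.

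Using a cut-off function of $y$, we glue the product metric on this set to any invariant metric on $M$. The resulting metric is invariant, and it is the product metric on
\[
P=S^1\times N\times\{|y|<1\}.
\]
The generator $K$ of the action is a Killing field with finitely many zeros, and $K=\partial_\theta$ on $P$.

Take a smooth function $a(y)$, compactly supported in $\{|y|<1\}$, such that $a(0)=a_*$ and $0\le a(y)<a_*$ for $y\neq0$. Put
\[
\Lambda=S^1\times N\times\{0\},\qquad
f_0(t,\theta,\sigma,y)=a(y)F(t),\qquad
\Phi_t(\theta,\sigma,y)=\bigl(\theta,\ \sigma\gamma_{a(y)}(t),\ y\bigr),
\]
where $f_0$ is defined on $P$ and $\Phi_t$ on $P\setminus\Lambda$. Outside $P$ let $f_0=0$ and $\Phi_t=\mathrm{id}$. On $P$, equation \eqref{e:zero} consists of $\theta''=0$, $y''=0$ and \eqref{e:N} with $a=a(y)$.

Condition $(K)$ holds because $F$ is tangent to the factor $N$. The submanifold $\Lambda$ has codimension $n-4\ge2$, so $(\Lambda)$ follows from Lemma \ref{l:res}(iii). Condition $(\Phi_1)$ follows from Lemma \ref{l:res}(i), since the zeros of $K$ lie outside $P$.

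It remains to check $(\Phi_2)$ at a point $q\in X$. Suppose first that $q\notin P$, or that $a(y)=0$ at $q$. Since $a\geq0$, the force $f_0$ vanishes at $q$ together with its first derivatives. The solution is constant and its variational equation is $\xi''=0$, so $(\Phi_2)$ holds.

Now suppose that $0<a(y)<a_*$, and take a periodic solution of the variational equation which vanishes at $t=0$. Its $\theta$ and $y$ components are affine in $t$, so they are zero. Its remaining component then solves the variational equation of \eqref{e:N} with $a$ fixed, and it vanishes by Lemma \ref{l:res}(ii).

Theorem \ref{t:abs} now gives the force $f=f_0+h$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main}]
The circle acts on $S^n\subset\C^{n/2}\times\R$ by multiplication on the first factor. The action is effective and has two fixed points, so Theorem \ref{t:gen} gives the result for $T=2\pi$. For any other $T$, replace $f(t,x)$ by $(2\pi/T)^2f(2\pi t/T,x)$.
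\end{proof}

\begin{remark}
Theorem \ref{t:gen} also applies to $\C P^m$, $m\ge3$, where the circle action with weights $0,1,\dots,m$ has $m+1$ fixed points.
\end{remark}

\section{Bounding functions for closed curves}\label{s:bf}

Along a solution of \eqref{e:pert}, the derivative of $V(x,x')$ is $\langle K,h\rangle$. In Section \ref{s:abs} this quantity may be negative inside $\Phi_t(\Tu)$. The following theorem shows that, for a curve which is not slow, the time spent there is controlled by what $V$ gains outside. The estimate is uniform in the speed. Of the proof of Theorem \ref{t:abs} we only use formula \eqref{e:frame}.

\begin{theorem}\label{t:bf}
Assume $(K)$, $(\Lambda)$ and $(\Phi_1)$, and let $\omega$ be as in Definition \ref{d:slow}. There is a closed set $\Tu\subset X$, homeomorphic to a closed half-space of $\R^n$ and containing the zeros of $K$ in its interior, with the following property. Let $\varphi\ge0$ be a continuous periodic function on $\R\times M$ such that, for every $t$, the zero set of $\varphi(t,\cdot)$ is $Z_t:=\Lambda\cup\Phi_t(\Tu)$. Then:
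\begin{itemize}
\item[(i)] $\int_0^{2\pi}\varphi(t,x(t))\,dt>0$ for every $x\in\A$ which is neither slow nor contained in $\Lambda$;
\item[(ii)] for every compact $Y\subset X$ there is $C>0$ such that
\[
\operatorname{meas}\{t\in[0,2\pi]:\ x(t)\in\Phi_t(Y)\}\le C\int_0^{2\pi}\varphi(t,x(t))\,dt
\]
for every $x\in\A$ which is not slow.
\end{itemize}
\end{theorem}

\begin{proof}
STEP 1. We construct $\Tu$. Near a point of $\Lambda$ take coordinates $(\bar x,y_1,\bar y)$, ranging over all of $\R^n$, in which $\Lambda=\{y_1=0,\ \bar y=0\}$. For $y_1>0$ put $s=-\log y_1$ and $u=(\bar x,\bar y/y_1)$. Then $(u,s)\in\R^{n-1}\times\R$ is a chart of $X$, and $\{|u|\le1,\ s\ge-1\}$ is closed in $X$.

Since $\Lambda$ has codimension at least two, $X$ is connected. So a compactly supported diffeomorphism of $X$ can carry any finite set onto any other with the same number of points. After transporting the chart in this way, we may assume that the zeros of $K$ lie on $\{u=0,\ s>0\}$.

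For integers $j\ge0$ let $D_j=\{|u|\le1,\ j-1\le s\le j+2\}$. In Steps 1 and 2, norms are Euclidean in the chart. Choose $\omega_j\in(0,1]$ so that a vector at $q\in D_j$ with norm less than $\omega_j$ has Riemannian length less than $\omega(q)$. By \eqref{e:frame}, there is $c_j>0$ such that
\begin{equation}\label{e:ode}
|q''|\le c_j(1+|q'|^2)\qquad\text{almost everywhere while }q\in D_j,
\end{equation}
for every $x\in\A$. We can take $c_j$ so that \eqref{e:ode} also holds for $q(\tau)=\Phi_t^{-1}(g(\tau))$, where $t$ is fixed and $g$ is any geodesic, because then $q''+Q(t,q)[q',q']=0$. Put
\[
d_j=\min\Bigl\{\frac14,\ \frac1{2c_j(\omega_j^{-2}+4)}\Bigr\}.
\]
Take a continuous function $r>0$ on $\R$ with $r<d_j/4$ on $[j-1,j+2]$ for all $j$, and define
\[
\Tu=\{s\ge0,\ |u|\le r(s)\}.
\]
This set has the required topological properties, and $s$ has compact sublevel sets on it.

\smallskip
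\noindent STEP 2. We claim that a curve satisfying \eqref{e:ode} must enter $X\setminus\Tu$ if, for some $t_0$ and $j$,
\begin{equation}\label{e:turn}
q(t_0)\in\Tu,\qquad j\le s(t_0)\le j+1,\qquad s'(t_0)=0,\qquad W:=|q'(t_0)|\ge\omega_j .
\end{equation}
Consider the interval $[t_0,t_0+d_j/W]$. As long as $q\in D_j$ and $|q'|\le2W$, we have
\[
|q'-q'(t_0)|\le c_j(1+4W^2)\frac{d_j}W\le c_j(\omega_j^{-2}+4)\,d_jW\le\frac W2,
\qquad |q-q(t_0)|\le\frac{3d_j}2\le\frac38 .
\]
By continuity, these estimates hold on the whole interval. Since $|u'(t_0)|=W$, the component $u$ changes by at least $d_j/2$. This exceeds twice the maximum of $r$ on $[j-1,j+2]$, and the claim follows.

We can now prove (i). Suppose that the integral vanishes, so that $x(t)\in Z_t$ for all $t$. As $x$ is periodic and not contained in $\Lambda$, the function $s(q(t))$ attains its minimum, over the times when $x(t)\in X$, at some $t_0$. There $s'(t_0)=0$. Since $x$ is not slow, \eqref{e:turn} holds. By the claim, $x(t)\notin Z_t$ for some $t$, a contradiction.

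In the same way we show that
\begin{equation}\label{e:geo}
\text{no nonconstant geodesic }g\colon\R\to Z_t\text{ meets }\Phi_t(\Tu),\qquad\text{for any fixed }t.
\end{equation}
Indeed, the unit vectors whose whole geodesic lies in the compact set $Z_t$ form a compact set, invariant under the geodesic flow. The function $s\circ\Phi_t^{-1}$, extended by $+\infty$ on $\Lambda$, is lower semicontinuous on $Z_t$. If \eqref{e:geo} failed, this function would attain a finite minimum at the base point of one of those vectors. Parametrize the corresponding geodesic so that $|q'|=1$ at that point. Then \eqref{e:turn} holds, and the claim gives a contradiction.

\smallskip
\noindent STEP 3. We prove (ii). By \eqref{e:geo}, every unit speed geodesic $g$ with $g(0)\in\Phi_t(Y)$ has a point where $\varphi(t,\cdot)>0$. The pairs $(t,g'(0))$, with $t$ modulo $2\pi$, form a compact set. Hence there is $L>0$ such that
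\begin{equation}\label{e:L}
\int_{-L}^L\varphi(t,g(\tau))\,d\tau>0\qquad\text{for all such $t$ and $g$}.
\end{equation}
Suppose that (ii) fails. Then there are curves $x_k\in\A$, not slow, for which the sets $I_k=\{t\in[0,2\pi]:x_k(t)\in\Phi_t(Y)\}$ satisfy
\begin{equation}\label{e:contr}
\operatorname{meas}I_k>k\int_0^{2\pi}\varphi(t,x_k(t))\,dt .
\end{equation}
Put $\lambda_k=\max|x_k'|$. After passing to a subsequence, either $\lambda_k$ is bounded or $\lambda_k\to\infty$.

In the first case a subsequence converges in $C^1$ to some $x\in\A$, by the Arzel\`a--Ascoli theorem. The limit is not slow, because being slow is an open condition. It is not contained in $\Lambda$, because the sets $I_k$ are nonempty and $Y$ is compact. By \eqref{e:contr}, $\int_0^{2\pi}\varphi(t,x(t))\,dt=0$. This contradicts (i).

In the second case let $\bar\varphi_k(t)$ be the mean of $\varphi(\cdot,x_k(\cdot))$ on $[t-L/\lambda_k,\,t+L/\lambda_k]$. The two functions have the same integral over a period. So \eqref{e:contr} provides $t_k\in I_k$ with $\bar\varphi_k(t_k)<1/k$, and we may assume that $t_k\to t_*$. The accelerations of the $x_k$ are uniformly bounded, so $|x_k'|=\lambda_k+O(1)$ at all times. Hence the curves $\tau\mapsto x_k(t_k+\tau/\lambda_k)$ have speed tending to $1$ and acceleration tending to $0$. A subsequence converges on $[-L,L]$ to a unit speed geodesic $g$ with $g(0)\in\Phi_{t_*}(Y)$. Passing to the limit in $\bar\varphi_k(t_k)<1/k$, we get $\int_{-L}^L\varphi(t_*,g(\tau))\,d\tau=0$. This contradicts \eqref{e:L}.
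\end{proof}

When all the geodesics are closed, the length provides a bounding function with a bounded sublevel set. Solutions cannot escape to infinity, and the degree argument gives existence.

\begin{proof}[Proof of Theorem \ref{t:pos}]
Let $\psi_\tau$ be the geodesic flow on the unit tangent bundle, which we endow with the Sasaki metric. By Wadsley's theorem (see \cite{Be}), a flow of this kind with all orbits closed has a common period $\ell_0>0$. Hence $|d\psi_\tau|\le C_1$ for all $\tau$. Fix $\tau_0>0$ smaller than the injectivity radius of $M$. Then $\psi_{-\tau_0}$ has no fixed point, so it moves every point by at least some $d>0$. For a positive integer $k$ put
\[
\ell=k\ell_0+\tau_0,\qquad \mathcal V(x)=\int_0^T|x'(t)|\,dt-\ell,\qquad c=\sup|f|.
\]

We claim that, for $k$ large, no $T$-periodic $C^2$ curve with $|\nabla_tx'|\le c$ satisfies $\mathcal V(x)=0$. Such a curve would have speed at least $\ell/T-cT\ge\ell/(2T)$, and hence geodesic curvature at most $4cT^2/\ell^2$. Let $\nu(\tau)$, $0\le\tau\le\ell$, be its unit tangent as a function of arc length. The derivative $\nu'$ differs from the geodesic vector field by a vector whose norm is the geodesic curvature. Therefore the curve $\tau\mapsto\psi_{-\tau}(\nu(\tau))$ has length at most $4C_1cT^2/\ell$. It joins $\nu(0)$ to $\psi_{-\ell}(\nu(\ell))=\psi_{-\tau_0}(\nu(0))$. So $d\le4C_1cT^2/\ell$, which is false for $k$ large. Fix such a $k$.

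Suppose that \eqref{e:main} has no forced oscillation. Then the connected set of Theorem \ref{t:FP} lies in $\{\lambda<1\}$, so all its curves satisfy $|\nabla_tx'|\le c$. The continuous function $\mathcal V$ does not vanish on this set and is negative at the constant curve. Hence it is negative on the whole set, and there $|x'|\le\ell/T+cT$. The set is therefore bounded, contrary to Theorem \ref{t:FP}.
\end{proof}

\end{document}
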